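\documentclass[12pt]{article}
\usepackage{theorem,amssymb,amsmath}
\theorembodyfont{\rmfamily}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{\bf \normalsize \uppercase{Short Proofs of Lower Bounds on\\ Van der Waerden Numbers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $w(k,m)$ be the smallest $n$ for which every (red, blue)-coloring of
$\{1,2,\dots,n\}$ contains a red $k$-term or a blue $m$-term arithmetic
progression. Brown, Landman, and Robertson used the Lov\'asz Local Lemma to show
that $w(k,m)>k^{m-1-1/\log\log k}$ for fixed $m\ge3$ and large $k$. We give a
half-page proof that needs only the union bound and the binomial theorem. It
also yields the sharper bound $w(k,m)>c_m(k/\log k)^{m-1}$ of Li and Shu. By a
separate argument, we give a short proof, free of Fourier analysis, of Cao's
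bound $w(k,3)>k^{c\log k}$.
\end{abstract}

\section{Introduction}

By van der Waerden's theorem [13], for all positive integers $k$ and $m$ there is
a smallest integer $n=w(k,m)$ such that, however $[1,n]=\{1,2,\dots,n\}$ is
colored red and blue, some $k$-term arithmetic progression is red or some
$m$-term arithmetic progression is blue. To show that $w(k,m)>n$, one must
therefore find a blue set in $[1,n]$ that contains no $m$-term progression and
yet meets every $k$-term progression.

The main theorem of Brown, Landman, and Robertson [2, Theorem 2.5] states that,
for fixed $m\ge 3$ and all sufficiently large $k$,
\begin{equation}
w(k,m)>k^{m-1-\frac{1}{\log\log k}}.
\end{equation}
They apply the Lov\'asz Local Lemma to a biased random coloring. With the same
lemma, Li and Shu [11] obtained a bound of order $(k/\log k)^{m-1}$. Guo and
Warnke [7] gained a further factor of $\log k$ by analyzing a random greedy
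process with the differential equation method. Hunter [9] gave a short proof that
$w(k,3)\ge(1-o(1))k^2$, which covers the case $m=3$ of (1).

Much more is now known to be true. Green [6] showed that $w(k,3)$ grows faster
than any power of $k$, answering a question raised in [2]. His bound was improved
by Hunter [8] and then by Cao [3], who proved that
\begin{equation}
w(k,3)>k^{c\log k}
\end{equation}
for some constant $c>0$ and all large $k$. Since $w(k,m)\ge w(k,3)$, each of
these three results implies (1). Their proofs, however, are considerably longer
and use Fourier analysis on a torus of high dimension. The simplest earlier
proofs of (1) for all $m$ that we know of are those based on the Local Lemma.

In this note we prove (1) without that lemma or any substitute for it. We take a
random set, discard a maximal family of disjoint $m$-term progressions, and color
the remainder blue. Deletion arguments for Ramsey numbers go back to Erd\H{o}s
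[4], and the rule of discarding a maximal disjoint family is due to Krivelevich
[10]. (For the Local Lemma approach to Ramsey numbers, see Spencer [12].)
Krivelevich's analysis compares the number of elements chosen with the number
discarded, using Chernoff's inequality for the first and an inequality of
Erd\H{o}s and Tetali [5] for the second. Our observation is that neither number
has to be estimated. We sum over disjoint families, as Erd\H{o}s and Tetali do,
but we apply the sum directly to the event that a given $k$-term progression ends
up red. The sum is then a binomial expansion.

Section 2 contains the entire proof of (1). Section 3, which is independent of
it, shows that (2) can also be proved with union bounds alone, at somewhat
greater length. In both sections the bounds are known, and the contribution lies
in the proofs.

Throughout, logarithms are natural, and ``progression'' means an arithmetic
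progression with positive common difference.

\section{A Lower Bound for $w(k,m)$}

We use two counts, the second of which also appears in [2]. A $k$-term
progression is determined by its first term and its difference, so $[1,n]$
contains at most $n^2$ of them. A given integer lies in at most
$m\cdot\frac{n}{m-1}\le 2n$ of the $m$-term progressions in $[1,n]$, as one sees
by choosing its position and then the difference.

\begin{thm}
Let $k,m\ge 3$, with $k\ge 4m\log k$. Then
\[
w(k,m)>\frac{1}{(4m)^m}\left(\frac{k}{\log k}\right)^{m-1}.
\]
\end{thm}

\noindent
{\it Proof.} Let $n$ be the integer part of the right-hand side, and let
$p=\frac{2m\log k}{k}$. Then $p\le\frac12$ and $2kn(2p)^m\le 2\log k$.

Form a set $S$ by including each element of $[1,n]$ independently with
probability $p$. Take a maximal family $\mathcal F$ of pairwise disjoint $m$-term
progressions contained in $S$. Color blue the elements of $S$ that lie in no
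member of $\mathcal F$, and color the rest of $[1,n]$ red. There is no blue
$m$-term progression, since it could be added to $\mathcal F$.

Fix a $k$-term progression $P\subseteq[1,n]$. If $P$ is red, then $P\cap S$ is
covered by members of $\mathcal F$. Hence, for some $j\ge0$, there are $j$
pairwise disjoint $m$-term progressions, each meeting $P$, whose union $U$
satisfies
\[
U\subseteq S \quad\mbox{and}\quad (P\setminus U)\cap S=\emptyset .
\]
At most $2kn$ of the $m$-term progressions in $[1,n]$ meet $P$, so there are at
most $\binom{2kn}{j}$ candidates for $U$. For each candidate, the displayed event
has probability
\[
p^{mj}(1-p)^{|P\setminus U|}\le p^{mj}(1-p)^{k-mj}\le (2p)^{mj}(1-p)^k .
\]
By the union bound, the binomial theorem, and $1+x\le e^x$,
\begin{align*}
\Pr(P\mbox{ is red})
&\le (1-p)^k\sum_{j\ge0}\binom{2kn}{j}(2p)^{mj}
 =(1-p)^k\bigl(1+(2p)^m\bigr)^{2kn}\\
&\le e^{-pk+2kn(2p)^m}\le k^{-2m+2}.
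\end{align*}
There are at most $n^2<k^{2m-2}$ choices of $P$, so with positive probability
none is red. Thus $w(k,m)\ge n+1$.
\hfill $\Box$

\begin{cor}
(Brown, Landman, and Robertson) For each fixed $m\ge3$, inequality (1) holds for
all sufficiently large $k$.
\end{cor}

\noindent
{\it Proof.} For large $k$ we have
\begin{equation}
\frac{\log k}{\log\log k}\ge m\log(4m\log k),
\end{equation}
that is, $k^{1/\log\log k}\ge(4m\log k)^m$. Theorem 2.1 then applies and gives
$w(k,m)>k^{m-1}(4m\log k)^{-m}\ge k^{m-1-1/\log\log k}$.
\hfill $\Box$

\medskip
\noindent
{\it Remark.} The explicit range given for (1) in [2] is $k>e^{e^{m^3}}$. Here
$k\ge e^{e^{2m}}$ is enough. Indeed, if $u=\log\log k\ge 2m\ge6$, then
$mu(\log(4m)+u)\le 2mu^2\le u^3<e^u$, which is (3).

\section{A Related Bound for $w(k,3)$}

We now turn to (2). The outline is Green's [6]: map the integers to a torus by a
random rotation, and allow blue points only near some randomly placed centers.
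As in Hunter [8, 9], each center receives its own random progression-free set.
As in Cao [3], the neighborhoods of the centers are boxes whose side does not
depend on the dimension. The new step is Lemma 3.2, a greedy choice of digits,
which takes the place of the Fourier analysis and the lattice arguments in
[3, 6, 8].

The following notation is used for the rest of the section. Fix a prime
$q>2^{35}$. Let $h$ be a positive integer, and set
\[
n=2^{h^2},\qquad k=q^{4h},\qquad T=(\mathbb R/\mathbb Z)^{4h}.
\]
For $y\in T$, let $\|y\|$ be the largest distance from a coordinate of $y$ to the
nearest integer. For $r\le\frac12$, the box $\{y:\|y\|<r\}$ has measure
$(2r)^{4h}$. If $y$ is uniformly distributed on $T$, then so is every nonzero
integer multiple of $y$.

The first lemma is a standard form of Behrend's construction [1].

\begin{lemma}
There is a labeling $\chi:[1,n]\to[1,16^h]$ that is not constant on any $3$-term
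progression.
\end{lemma}

\noindent
{\it Proof.} Let $v(x)$ be the vector of the $h$ digits of $x-1$ in base $2^h$.
Label $x$ by the parities of these digits together with the sum of their squares.
This uses at most $2^h\cdot h4^h\le16^h$ labels. Suppose that a progression
$x,x',x''$ has a single label. By the parity condition, $\frac12(v(x)+v(x''))$ is
a vector of digits, so it equals $v(x')$. But the midpoint of two distinct points
of a sphere does not lie on that sphere, a contradiction.
\hfill $\Box$

\begin{lemma}
There is a $\theta\in T$ such that every $k$-term progression in $[1,n]$ has a
subset $X$ of size $q^{3h}$ with $\|x\theta-x'\theta\|\ge\frac1{2q}$ for all
distinct $x,x'\in X$.
\end{lemma}

\noindent
{\it Proof.} Choose $\theta$ uniformly at random. Fix $d\in[1,n]$ and let
$\alpha=d\theta$. Call a set $I\subseteq[0,4h-1]$ {\em good} if
$\|j\alpha\|\ge\frac1{2q}$ for every nonzero $j$ of the form
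\[
j=\sum_{i\in I}c_iq^i,\qquad c_i\in\mathbb Z,\quad |c_i|<q.
\]
Suppose that $I$ is good and $|I|=3h$. In any progression $\{a+jd:0\le j<k\}$, we
may then take $X$ to consist of the terms for which the base $q$ digits of $j$
vanish outside the positions in $I$. By a union bound over $d$, it suffices to
show that the probability that no such $I$ exists is less than $\frac1n$.

Start with $I=\emptyset$ and examine $i=4h-1,4h-2,\dots,0$ in turn. Add $i$ to
$I$ if $I\cup\{i\}$ is good, and otherwise reject $i$. Stop as soon as $|I|=3h$.

All decisions made before $i$ is examined depend only on $q^{i+1}\alpha$.
Condition on this point. Then $q^i\alpha$ is uniformly distributed on a coset of
the group $H=\{y\in T:qy=0\}$, which has $q^{4h}$ elements. Since the current set
$I$ is good, $i$ is rejected only if $\|j\alpha\|<\frac1{2q}$ for one of the at
most $(2q)^{3h}$ integers $j$ formed from $I\cup\{i\}$ with $c_i\ne0$. Each such
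$j$ equals $uq^i$ for an integer $u$ not divisible by $q$. Multiplication by $u$
permutes $H$, so $j\alpha$ is also uniformly distributed on a coset of $H$.
Distinct points of a coset are at distance at least $\frac1q$, so at most one of
them has norm less than $\frac1{2q}$. Hence, whatever the earlier decisions were,
$i$ is rejected with probability at most
\[
(2q)^{3h}q^{-4h}=(8/q)^h.
\]

If we finish with $|I|<3h$, then some $h$ of the $4h$ positions were rejected.
This has probability at most
$\binom{4h}{h}(8/q)^{h^2}\le(128/q)^{h^2}<\frac1n$.
\hfill $\Box$

\begin{thm}
For every positive integer $h$, we have $w(q^{4h},3)>2^{h^2}$.
\end{thm}

\noindent
{\it Proof.} Fix $\chi$ and $\theta$ as in the two lemmas, and let
$t=(1024q)^h$. Choose centers $y_1,\dots,y_t\in T$ and labels
$\ell_1,\dots,\ell_t\in[1,16^h]$, all uniformly and independently. Color
$x\in[1,n]$ blue if, for some $i$,
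\begin{equation}
\|x\theta-y_i\|<\frac1{4q}\quad\mbox{and}\quad\chi(x)=\ell_i,
\end{equation}
and color it red otherwise.

Suppose that $x,x',x''$ is a blue progression, whose terms satisfy (4) with
indices $i,i',i''$. By Lemma 3.1 these indices are not all equal, and
$x-2x'+x''=0$ gives $\|y_i-2y_{i'}+y_{i''}\|<\frac1q$. For fixed indices that are
not all equal, $y_i-2y_{i'}+y_{i''}$ is uniformly distributed on $T$. So the
probability that there is a blue $3$-term progression is at most
\[
t^3(2/q)^{4h}=(2^{34}/q)^h<\tfrac12 .
\]

Now fix a $k$-term progression $P\subseteq[1,n]$, and take $X\subseteq P$ as in
Lemma 3.2. The boxes $\{y:\|x\theta-y\|<\frac1{4q}\}$, $x\in X$, are pairwise
disjoint. For each $i$, the probability that (4) holds for some $x\in X$ is
therefore
\[
q^{3h}(2q)^{-4h}16^{-h}=(256q)^{-h}.
\]
These $t$ events are independent, so $P$ is red with probability at most
$e^{-t(256q)^{-h}}=e^{-4^h}$. Since $4^h\ge4h^2$, the probability that there is a
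red $k$-term progression is at most $n^2e^{-4^h}\le(4/e^4)^{h^2}<\frac12$. Hence
some coloring has neither a blue $3$-term progression nor a red $k$-term
progression.
\hfill $\Box$

\medskip
To obtain (2) for an arbitrary $k\ge q^4$, let
$h=\lfloor\frac{\log k}{4\log q}\rfloor\ge\frac{\log k}{8\log q}$. Then
\[
w(k,3)\ge w(q^{4h},3)>2^{h^2}\ge k^{c\log k},\qquad c=\frac{\log 2}{(8\log q)^2}.
\]

\vskip 20pt
\noindent{\bf References}

\footnotesize
\begin{enumerate}

\item F. Behrend, On sets of integers which contain no three terms in
arithmetical progression, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 32} (1946),
331--332.

\item T. Brown, B. M. Landman, and A. Robertson, Bounds on van der Waerden
numbers and some related functions, {\tt arXiv:0706.4420} (June 2007 version,
whose numbering we follow); see also {\it J. Comb. Theory, Series A} {\bf 115}
(2008), 1304--1309.

\item H. Cao, An improved lower bound for the van der Waerden number $w(3,k)$,
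preprint (2026): {\tt arXiv:2609.31798}.

\item P. Erd\H{o}s, Graph theory and probability II, {\it Canad. J. Math.}
{\bf 13} (1961), 346--352.

\item P. Erd\H{o}s and P. Tetali, Representations of integers as the sum of $k$
terms, {\it Random Structures Algorithms} {\bf 1} (1990), 245--261.

\item B. Green, New lower bounds for van der Waerden numbers, {\it Forum Math.
Pi} {\bf 10} (2022), e18.

\item H. Guo and L. Warnke, On the power of random greedy algorithms,
{\it European J. Combin.} {\bf 105} (2022), 103551.

\item Z. Hunter, Improved lower bounds for van der Waerden numbers,
{\it Combinatorica} {\bf 42} (2022), 1231--1252.

\item Z. Hunter, A short proof that $w(3,k)\ge(1-o(1))k^2$, preprint (2022):
{\tt arXiv:2209.07651}.

\item M. Krivelevich, Bounding Ramsey numbers through large deviation
inequalities, {\it Random Structures Algorithms} {\bf 7} (1995), 145--155.

\item Y. Li and J. Shu, A lower bound for off-diagonal van der Waerden numbers,
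{\it Adv. in Appl. Math.} {\bf 44} (2010), 243--247.

\item J. Spencer, Asymptotic lower bounds for Ramsey functions, {\it Discrete
Math.} {\bf 20} (1977), 69--76.

\item B. L. van der Waerden, Beweis einer Baudetschen Vermutung, {\it Nieuw Arch.
Wisk.} {\bf 15} (1927), 212--216.

\end{enumerate}

\end{document}
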